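# High-Probability Adaptive Estimation in Besov Spaces via Nested Aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main risk bound of Liautaud, Gaillard and Wintenberger (2026): an average of online wavelet predictors attains the noise-level-aware minimax rate over Besov spaces with high probability, without knowing the smoothness, the norm or the variance. Our predictors come from one multiplicative update, nested in bands of geometrically decreasing width. The analysis descends through the bands and stops when their width reaches the noise level. It is self-contained, allows any design distribution, and needs only a conditional second moment of the noise.

## 1 Introduction

Consider $T\ge2$ i.i.d. observations from the regression model

$$Y_t=f(X_t)+\varepsilon_t,\qquad \mathbb E[\varepsilon_t\mid X_t]=0,\qquad \mathbb E[\varepsilon_t^2\mid X_t]\le\sigma^2, \tag{1}$$

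where $X_t$ has an unknown law $\mathbb P_X$ on a compact set $\mathcal X\subset\mathbb R^d$. For $f$ in a Besov ball $\mathcal B^s_{pq}(B)$, the benchmark for the squared $L^2(\mathbb P_X)$ error is

$$\rho_T:=\|f\|_{\mathcal B}^{\frac{2d}{2s+d}}\Big(\frac{\sigma^2}{T}\Big)^{\frac{2s}{2s+d}}.$$

Theorem 3 of Liautaud, Gaillard and Wintenberger (2026), henceforth LGW, states that an online-to-batch estimator $\bar f_T=\frac1T\sum_t\hat f_t$ reaches this benchmark adaptively. If $s-d/p\ge\kappa>0$, the noise is sub-exponential and $\sigma\ge\sigma_0>0$, then with probability $1-4\delta$,

$$\|\bar f_T-f\|_2^2=O\Big(\rho_T+B^2\,\frac{\log^2T}{T}\log\frac1\delta\Big). \tag{2}$$

Their proof combines two families of online subroutines, gradient clipping and its bias, self-normalized concentration, a nonlinear wavelet oracle, and a separate optimization in each of three smoothness regimes.

We prove (2) from a different observation. Suppose that $f$ and all the experts lie in a band of half-width $b$. Aggregation then costs about $\sigma^2+b^2$ per unit of description length. A single aggregation has $b\approx B$, which loses the dependence on $\sigma$. But locating $f$ in a band half as wide is itself an aggregation problem. We can therefore halve the band repeatedly, and pay for the fine description of $f$ only once $b\approx\sigma$. Each learning rate depends only on the width of its band, so $\sigma$ appears in the analysis alone.

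Our predictors $\hat f_t$ differ from those of LGW's Algorithm 2. We establish their statistical guarantee, under weaker assumptions and with fewer inputs, and make no claim about that particular algorithm.

**Notations.** We write $\|\cdot\|_2$ for the $L^2(\mathbb P_X)$ norm and $\mathbb E_{t-1}$ for the expectation given the first $t-1$ observations. A sequence of functions $g=(g_t)$ is *predictable* if $g_t$ depends only on those observations. Its stochastic regret is

$$R_T(g):=\sum_{t=1}^T\|g_t-f\|_2^2 .$$

By convexity, $\|\bar f_T-f\|_2^2\le R_T(\hat f)/T$. The letter $C$ denotes constants that depend only on $s,p,d,\kappa$ and the wavelet basis. It never hides a logarithm.

**Contributions and outline of the paper.** Section 2 gives a regret bound inside one band (Theorem 1) and sums it over nested bands (Theorem 2). Section 3 bounds the description length of a Besov function (Lemma 1) and deduces (2) (Theorem 3). Appendices A–D contain the whole proof. Appendix E treats a variant for very large noise and is not needed for (2).

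### 1.1 Related work

**Regression over Besov spaces.** The minimax rates go back to Donoho and Johnstone (1998). DeVore et al. (2025) determined their dependence on $\sigma$, for gridded data and known parameters. Deriving rates from entropy by mixing over a net is classical (Yang and Barron, 1999). Li and Neykov (2026) obtain entropy-based rates under finite variance, for a known class and a known design norm.

**Online-to-batch.** Wintenberger (2017) obtained fast rates with high probability from an online procedure, and Audibert (2009) treated unbounded noise in expectation. Our update uses the midpoint, or shifted, loss of van der Hoeven, Zhivotovskiy and Cesa-Bianchi (2023). We replace the exponential in their weights by the polynomial $1+x+x^2/2$ of Catoni (2012).

**Chaining and coding.** A hierarchy of learners, each using its children as experts, is due to Cesa-Bianchi et al. (2017), following Gaillard and Gerchinovitz (2015). We run it with a fast-rate bound at each node and add an exit at every depth, which is what gives adaptation to $\sigma$. Lemma 1 is a version of the entropy bound of Birman and Solomyak (1967). Level-dependent coding of wavelet coefficients is a known route to such bounds (Birgé and Massart, 2000; Kerkyacharian and Picard, 2003), and we include a direct proof.

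## 2 High-probability regret with unknown noise variance

This section uses only model (1).

### 2.1 Algorithm: Aggregation in a Band

Let $\chi(x)=1+x+x^2/2$. This function is positive and satisfies

$$\chi(x)\chi(-x)=1+x^4/4\ge1. \tag{3}$$

> **Algorithm 1.**
> **Input:** a center $h:\mathcal X\to\mathbb R$, a half-width $b>0$, and countably many predictable experts $f_e=(f_{e,t})$ with prior weights $\pi_e>0$, $\sum_e\pi_e\le1$.
>
> Clip every expert pointwise to $[h-b,h+b]$. Set $\eta=1/(20b^2)$ and $W_{e,1}=\pi_e$. For $t=1,\dots,T$:
>
> 1. Predict $\hat f_t=\sum_eW_{e,t}f_{e,t}\big/\sum_eW_{e,t}$.
> 2. Compute $\xi_t=Y_t-\hat f_t(X_t)$, $\ D_{e,t}=(f_{e,t}-\hat f_t)(X_t)$ and $r_{e,t}=2\xi_tD_{e,t}-\frac12D_{e,t}^2$.
> 3. Update $W_{e,t+1}=W_{e,t}\,\chi(\eta r_{e,t})$.

Since $|D_{e,t}|\le2b$, the weights remain positive and summable for any data.

**First result: regret inside a band.**

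**Theorem 1.** *If $\|f-h\|_\infty\le b$ and $\sigma\le b$, then for every expert $e$,*

$$\mathbb E\exp\left(\frac{R_T(\hat f)-R_T(f_e)-20b^2\log(1/\pi_e)}{40b^2}\right)\le1 .$$

The proof is in Appendix A. The coefficient of $R_T(f_e)$ is exactly one, so the bound can be iterated.

### 2.2 Nested bands

Fix a countable dictionary $\mathcal G$ of bounded functions, with weights $\pi(g)>0$ of total mass at most one. The *description length* of $f$ at accuracy $a>0$ is

$$H(a):=\min\big\{\log(1/\pi(g)):\ g\in\mathcal G,\ \|f-ag\|_\infty\le a\big\},\qquad\min\emptyset=+\infty .$$

> **Algorithm 2.**
> **Input:** $(\mathcal G,\pi)$, the horizon $T$, and $b_0>0$.
>
> Set $J=\lceil\log_2T\rceil$ and $b_j=2^{-j}b_0$. The nodes are the root $(0,0)$ and the pairs $(j,b_jg)$ with $1\le j\le J$ and $g\in\mathcal G$. Node $(j,h)$ runs Algorithm 1 with center $h$, half-width $b_j$, and two kinds of experts:
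>
> - *Descend* (if $j<J$): for each $g\in\mathcal G$, the predictions of node $(j+1,b_{j+1}g)$, with prior $\pi(g)/2$.
> - *Exit*: for each $g\in\mathcal G$ and integer $N\ge1$, the fixed function $b_j\sqrt{N/T}\,g$, with prior $2^{-N-1}\pi(g)$.
>
> **Output:** the predictions $(\hat f_t)$ of the root.

By backward induction on $j$, every node produces a predictable sequence.

**Second result: regret at the noise level.**

**Theorem 2.** *Assume $\|f\|_\infty\le b_0$. Fix $m\in\{0,\dots,J\}$ with $b_m\ge\sigma$, an integer $N\ge1$, and $\delta\in(0,1)$. With probability at least $1-\delta$,*

$$R_T(\hat f)\le20b_m^2\Big(N+H\big(b_m\sqrt{N/T}\big)\Big)+80\sum_{j=1}^{m}b_j^2H(b_j)+54b_0^2\log\frac2\delta .$$

The proof, in Appendix B, follows one path from the root and exits at depth $m$. Deeper nodes may have learning rates too large for the noise. This is harmless, because Theorem 1 asks nothing of the other experts.

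## 3 High-Probability Regression over Besov Spaces

### 3.1 Besov functions and wavelets

**Wavelet representation.** Take a regular orthonormal wavelet basis $\{\phi_k,\psi_{l,k}\}$ as in LGW, starting at scale $0$. Let $\alpha$ and $\beta_l$ be the vectors of scaling and detail coefficients of $f$. For $1\le p,q\le\infty$, the ball $\mathcal B^s_{pq}(B)$ is defined by the standard norm

$$\|f\|_{\mathcal B}:=\|\alpha\|_{\ell_p}+\Big\|\big(2^{l(s+d/2-d/p)}\|\beta_l\|_{\ell_p}\big)_{l\ge0}\Big\|_{\ell_q}\le B .$$

Set $u_{l,k}=2^{-ld/2}\psi_{l,k}$, and count the scaling functions among the $u_{0,k}$. Let $\Lambda_l$ index level $l$. All we use about the basis is that, for some $M\ge1$,

$$|\Lambda_l|\le M2^{ld},\qquad\sup_x\sum_{k\in\Lambda_l}|u_{l,k}(x)|\le M. \tag{4}$$

In this normalization, whatever the value of $q$,

$$f=\sum_{l\ge0}\sum_{k\in\Lambda_l}\theta_{l,k}u_{l,k},\qquad\|\theta_l\|_{\ell_p}\le\|f\|_{\mathcal B}\,2^{-l(s-d/p)}. \tag{5}$$

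When $s-d/p\ge\kappa>0$, the series converges uniformly, and as usual we identify $f$ with its sum. By (4) and (5),

$$\|f\|_\infty\le B_\infty:=MB/(1-2^{-\kappa}).$$

**Approximation with wavelets.** One dictionary serves all the Besov spaces at once.

**Lemma 1.** *There is a dictionary $(\mathcal G,\pi)$ of finite wavelet sums, depending only on the basis, such that whenever $s>d/p$,*

$$H(a)\le C\big(1+(\|f\|_{\mathcal B}/a)^{d/s}\big)\qquad\text{for all }a>0.$$

The proof, in Appendix D, rounds the coefficients toward zero.

### 3.2 Algorithm: Nested Online Wavelet Regression

**Procedure.** Run Algorithm 2 with the dictionary of Lemma 1 and $b_0=B_\infty\log_2T$. Return $\bar f_T=\frac1T\sum_t\hat f_t$. The inputs are $T$, $B$, $\kappa$ and the basis. The procedure does not use $s,p,q,\|f\|_{\mathcal B},\sigma,\sigma_0,\delta$ or $\mathbb P_X$.

**Third result: the noise-level-aware risk bound.**

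**Theorem 3.** *Let $T\ge2$, $\delta\in(0,1/4]$ and $f\in\mathcal B^s_{pq}(B)$ with $s-d/p\ge\kappa>0$. Under model (1), the following hold with probability at least $1-\delta$.*

*(i) If $0\le\sigma\le b_0$, then*

$$\|\bar f_T-f\|_2^2\le C\Big(\rho_T+\|f\|_{\mathcal B}^2T^{-2s/d}+B^2\frac{\log^2T}{T}\log\frac1\delta\Big).$$

*(ii) For any $\sigma\ge\sigma_0>0$,*

$$\|\bar f_T-f\|_2^2\le C\rho_T+C'B^2\frac{\log^2T}{T}\log\frac1\delta .$$

*Here $C'=C$ if $T\ge T_0:=\max\{2^{\sigma/B},(B/\sigma_0)^{d/s}\}$, and $C'=CT_0$ otherwise.*

The proof is in Appendix C. Part (ii) is the bound (2), which is vacuous for $\delta>1/4$. Its leading constant is independent of the noise and of $B$. Part (i) also covers noiseless data. For $\sigma=0$ and $s<d/2$, it gives the optimal recovery rate $T^{-2s/d}$ (see DeVore et al., 2025).

**Dependence of the remainder on the noise.** No estimator satisfies (2) with a constant free of the noise. To see this, take a uniform design on the unit cube, Gaussian noise of variance $TB^2/x$, and $f\in\{0,B\phi_k\}$. The two sample laws have Kullback–Leibler divergence $x/2$. The error probabilities of any test therefore sum to at least $e^{-x/2}/2$ (Tsybakov, 2009, Theorem 2.2). Under one of the two laws, the squared error is then at least $B^2/4$ with probability at least $e^{-x/2}/4$. This contradicts a noise-free constant in (2) when $\delta=e^{-x}$, with first $x$ and then $T$ large.

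In LGW's proof, the remainder depends polynomially on the sub-exponential parameters. If $\sigma>b_0$, the same kind of dependence is obtained by selecting $b_0$ from the data.

**Corollary 1.** *In the setting of Theorem 3, suppose that $\mathbb E[e^{u\varepsilon_t}\mid X_t]\le e^{u^2K^2}$ for $|u|\le1/K$, with $K$ unknown. There are online predictors, with the same inputs, whose average satisfies, with probability at least $1-\delta$,*

$$\|\bar f_T-f\|_2^2\le C\Big(\rho_T+\|f\|_{\mathcal B}^2T^{-2s/d}+(B^2+K^2)\frac{\log^2T}{T}\log\frac1\delta\Big).$$

*If $\sigma\ge\sigma_0$, the middle term is at most $\rho_T+(B/\sigma_0)^{d/s}B^2/T$.*

**Comparison of the procedures.** LGW's predictors rely on subroutines satisfying their Assumption 3. As printed, that assumption gives $\sum_tg_t(c_t-c_1)\le0$ for every gradient sequence, which forces $c_t\equiv c_1$. The subroutines they cite satisfy a relaxed version with logarithmic factors, and these multiply $\rho_T$ in their argument. Our predictors give (2) without such factors. On the other hand, LGW's experts have sparse coordinate updates, whereas we mix over a countable dictionary and claim no computational efficiency.

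## 4 Conclusion

The bound (2) follows from a one-band regret inequality, a telescoping sum and the rounding of wavelet coefficients. The function class enters Theorem 2 only through $H$, so the argument also applies to other classes with controlled sup-norm entropy. It would be interesting to find a polynomial-time implementation that exploits the locality of wavelets.

# Appendix

## A Proof of Theorem 1

Since $f$ lies in the band, clipping can only decrease $R_T(f_e)$. We may thus assume that the experts are already clipped.

**One round.** Write $r_{e,t}=2D_{e,t}(Y_t-v)$, where $v=(\frac34\hat f_t+\frac14f_{e,t})(X_t)$. Both $v$ and $f(X_t)$ lie in the band. Given $X_t$ and the past, $Y_t-v$ therefore has second moment at most $\sigma^2+4b^2\le5b^2$. Hence

$$\eta\,\mathbb E_{t-1}r_{e,t}^2\le\mathbb E_{t-1}D_{e,t}^2 .$$

Expanding $\chi$ gives

$$\mathbb E_{t-1}\chi(\eta r_{e,t})\le1+2\eta\,\mathbb E_{t-1}[\xi_tD_{e,t}], \tag{6}$$

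$$\mathbb E_{t-1}\chi(-\eta r_{e,t})\le1-\eta\,\mathbb E_{t-1}[2\xi_tD_{e,t}-D_{e,t}^2]\le e^{-\eta(\|\hat f_t-f\|_2^2-\|f_{e,t}-f\|_2^2)}. \tag{7}$$

The last step uses $1-x\le e^{-x}$ and the identity $2\xi_tD_{e,t}-D_{e,t}^2=(Y_t-\hat f_t(X_t))^2-(Y_t-f_{e,t}(X_t))^2$.

**Two supermartingales.** Fix $e$, and set

$$\Delta=R_T(\hat f)-R_T(f_e),\qquad U=\sum_{e'}W_{e',T+1},\qquad V=e^{\eta\Delta}\prod_{t=1}^T\chi(-\eta r_{e,t}).$$

The definition of $\hat f_t$ gives $\sum_{e'}W_{e',t}D_{e',t}=0$. By (6), the total weight is a supermartingale, so $\mathbb EU\le1$. Iterating (7) gives $\mathbb EV\le1$. By (3), $UV\ge W_{e,T+1}V\ge\pi_ee^{\eta\Delta}$. The Cauchy–Schwarz inequality now yields

$$\mathbb E\big[\sqrt{\pi_e}\,e^{\eta\Delta/2}\big]\le\mathbb E\sqrt{UV}\le1 .$$

This is the claim, since $\eta=1/(20b^2)$. ∎

## B Proof of Theorem 2

Put $a=b_m\sqrt{N/T}$. We may assume that the description lengths in the statement are finite. Let $g_j$ attain $H(b_j)$ for $1\le j\le m$, and let $g$ attain $H(a)$. These choices are deterministic.

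Let $F^0=\hat f$ be the predictions of the root, let $F^j$ be those of node $(j,b_jg_j)$ for $1\le j\le m$, and let $F^{m+1}\equiv ag$. For each $j\le m$, the band of the $j$th node contains $f$, and $b_j\ge\sigma$. Moreover, $F^{j+1}$ is an expert of that node, with prior

$$\pi_j=\tfrac12e^{-H(b_{j+1})}\quad(j<m),\qquad\pi_m=2^{-N-1}e^{-H(a)}.$$

Theorem 1 gives $\mathbb Ee^{Z_j/(40b_j^2)}\le1$, where

$$Z_j=R_T(F^j)-R_T(F^{j+1})-20b_j^2\log(1/\pi_j).$$

Let $A=40\sum_{j=0}^mb_j^2\le54b_0^2$. By convexity of the exponential,

$$\mathbb E\exp\Big(\frac1A\sum_{j=0}^mZ_j\Big)\le\sum_{j=0}^m\frac{40b_j^2}{A}\,\mathbb Ee^{Z_j/(40b_j^2)}\le1 .$$

By Markov's inequality, $\sum_jZ_j\le A\log(1/\delta)$ with probability at least $1-\delta$. The regrets telescope, and $R_T(F^{m+1})\le Ta^2=b_m^2N$. On this event,

$$R_T(\hat f)\le b_m^2N+20\sum_{j=0}^mb_j^2\log\frac1{\pi_j}+A\log\frac1\delta .$$

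It remains to substitute the values of $\pi_j$ and use $b_j^2=4b_{j+1}^2$ and $1+20\log2\le20$. ∎

## C Proof of Theorem 3

Write $L=\|f\|_{\mathcal B}$. We show that for any $b_0\ge\max\{\sigma,B_\infty\}$, with probability at least $1-\delta$,

$$\|\bar f_T-f\|_2^2\le\frac{R_T(\hat f)}T\le C\Big(\rho_T+L^2T^{-2s/d}+\frac{b_0^2\log(1/\delta)+L^2\log T}{T}\Big). \tag{8}$$

**Step 1: Choice of the exit.** Let $\tau=\max\{\sigma,LT^{-s/d},b_J\}$, so that $b_J\le\tau\le b_0$. Choose $m\in\{0,\dots,J\}$ with $\tau\le b_m\le2\tau$, and set

$$N_*=(TL^2/b_m^2)^{\frac d{2s+d}},\qquad N=\lfloor N_*\rfloor+1,\qquad a=b_m\sqrt{N/T}.$$

The number $N_*$ is a weighted geometric mean of $(L/b_m)^{d/s}$ and $T$. Since $b_m\ge LT^{-s/d}$,

$$(L/b_m)^{d/s}\le N_*\le T. \tag{9}$$

Also $(L/a)^2=N_*^{1+2s/d}/N\le N^{2s/d}$, so Lemma 1 gives $H(a)\le CN$. By Theorem 2 and Lemma 1, with probability at least $1-\delta$,

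$$R_T(\hat f)\le C\Big(b_m^2N_*+\sum_{j=1}^mb_j^2(L/b_j)^{d/s}+b_0^2\log\frac1\delta\Big).$$

**Step 2: Cost of the descent.** If $d/s\le2$, each term of the sum is at most $b_j^2+L^2$, so the sum is at most $b_0^2+JL^2$. If $d/s>2$, the terms increase geometrically. The sum is then at most $C$ times its last term, hence at most $Cb_m^2N_*$ by (9).

**Step 3: Cost of the exit.** If $\tau=\sigma$, then

$$b_m^2N_*/T=L^{\frac{2d}{2s+d}}(b_m^2/T)^{\frac{2s}{2s+d}}\le4\rho_T .$$

Otherwise, (9) and $b_J\le b_0/T$ give $b_m^2N_*/T\le4\tau^2\le4(L^2T^{-2s/d}+b_0^2/T^2)$. This proves (8).

**Conclusion.** Taking $b_0=B_\infty\log_2T$ in (8) gives (i). For (ii), the definition of $\rho_T$ shows that

$$T\ge(B/\sigma_0)^{d/s}\ \Longrightarrow\ \sigma\ge LT^{-s/d}\ \Longrightarrow\ \rho_T\ge L^2T^{-2s/d}. \tag{10}$$

If $T\ge T_0$, we also have $\sigma\le B\log_2T\le b_0$, so (ii) follows from (i) and (10). If $T<T_0$, we use that the root predicts in $[-b_0,b_0]$, whence $\|\bar f_T-f\|_2^2\le4b_0^2\le4T_0b_0^2/T$. ∎

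## D Proof of Lemma 1

**The dictionary.** It is indexed by the pairs $(n,z)$, where $n\ge0$ is an integer and $z=(z_{l,k})$ is a finitely supported array of integers. With $w_l=1+|l-n|$, define

$$g_{n,z}=\sum_{l,k}\frac{z_{l,k}}{3Mw_l^2}\,u_{l,k},\qquad\pi(g_{n,z})=\frac{2^{-n-1}}{Q_n}\prod_{l,k}(1+|z_{l,k}|)^{-(d+1)w_l},$$

where $Q_n$ is the sum of the product over all $z$. For $c\ge2$, we have $\sum_{i\in\mathbb Z}(1+|i|)^{-c}\le1+2^{3-c}$. By (4) and $l\le n+w_l$,

$$\log Q_n\le\sum_lM2^{ld}\,2^{3-(d+1)w_l}\le8M2^{nd}\sum_l2^{-w_l}\le12M2^{nd}. \tag{11}$$

**Rounding.** Replacing $f$ by $f/a$, we may assume $a=1$. Let $n\ge0$ be the least integer with $2^{ns}\ge\|f\|_{\mathcal B}$. Let $z_{l,k}$ be $3Mw_l^2\theta_{l,k}$ rounded toward zero. By (4),

$$\|f-g_{n,z}\|_\infty\le\sum_l\frac1{3w_l^2}\le1 .$$

**Description length.** Let $0<r\le p$ be finite. For integers $i\ge0$, we have $\log(1+i)\le\max\{1,1/r\}\,i^r$. Hölder's inequality, (4) and (5) then give

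$$\sum_k\log(1+|z_{l,k}|)\le C_r\,w_l^{2r}\,|\Lambda_l|^{1-r/p}\,\|\theta_l\|_{\ell_p}^r\le C_rM\,w_l^{2r}\,2^{nd}\,2^{(l-n)(d-sr)},$$

with $C_r=\max\{1,1/r\}(3M)^r$.

For $l\le n$, take $r=d/(2s)$. For $l>n$, take $r=\min\{p,2d/s\}$, which exceeds $d/s$ because $s>d/p$. In both ranges the last factor decays geometrically in $|l-n|$, so

$$\sum_{l,k}w_l\log(1+|z_{l,k}|)\le C2^{nd}.$$

In particular, $z$ is finitely supported and $g_{n,z}\in\mathcal G$. Combining this with (11), $n+1\le2^{nd}$ and the minimality of $n$, we obtain

$$H(1)\le\log\frac1{\pi(g_{n,z})}\le C2^{nd}\le C2^d\big(1+\|f\|_{\mathcal B}^{d/s}\big).\qquad∎$$

## E Proof of Corollary 1

We use the standard hold-out and doubling arguments. The assumption bounds the conditional variance by $2K^2$, so we may assume $\sigma^2\le2K^2$. Again write $L=\|f\|_{\mathcal B}$.

**Selection of $b_0$.** Fix $n\ge2$. For $0\le k\le\lceil\log_2n\rceil$, run Algorithm 2 on the first $n$ observations with $b_0=2^kB_\infty$. Let $g_k$ be the average of its predictions, clipped to $[-B_\infty,B_\infty]$. Let $\tilde g_n$ be the $g_k$ with the least squared error on the next $n$ observations.

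Condition on the first $n$ observations. For a fresh pair $(X,Y)$ with noise $\varepsilon$, put

$$h=(g_k-f)(X),\qquad\Gamma=(Y-g_k(X))^2-\varepsilon^2=h^2-2\varepsilon h,\qquad\gamma=\frac1{8(K^2+B_\infty^2)}.$$

Then $\gamma h^2\le1/2$ and $|2\gamma h|\le1/K$, so $\mathbb E[e^{\pm2\gamma\varepsilon h}\mid X]\le e^{\gamma h^2/2}$. On $[0,1]$ we have $e^{-x}\le1-x/2$ and $e^x\le1+2x$. Therefore

$$\mathbb Ee^{-\gamma\Gamma}\le e^{-\gamma\|g_k-f\|_2^2/4},\qquad\mathbb Ee^{\gamma\Gamma}\le e^{3\gamma\|g_k-f\|_2^2}.$$

Let $\bar\Gamma_k$ be the hold-out mean of $\Gamma$, and let $y=\log(4n/\delta)/(\gamma n)$. By Chernoff's bound and a union bound, with probability at least $1-\delta$,

$$\tfrac14\|g_k-f\|_2^2-y\le\bar\Gamma_k\le3\|g_k-f\|_2^2+y\qquad\text{for all }k.$$

On this event, $\|\tilde g_n-f\|_2^2\le12\min_k\|g_k-f\|_2^2+8y$.

Apply (8) to the least $k$ with $2^kB_\infty\ge\sigma$, for which $b_0\le\max\{B_\infty,2\sigma\}$. If the grid has no such $k$, then $\sigma>nB_\infty$, and every $g_k$ has squared error at most $4B_\infty^2\le8K^2/n$. In either case, with probability at least $1-2\delta$,

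$$n\|\tilde g_n-f\|_2^2\le C\big(n\rho_n+L^2n^{1-2s/d}+(B^2+K^2)\log(n/\delta)\big). \tag{12}$$

**Online predictors.** Set $\hat f_t=0$ for $t\le4$. For $n=2,4,8,\dots$, set $\hat f_t=\tilde g_n$ when $2n<t\le4n$. This sequence is predictable. Apply (12) with $\delta/T$ in place of $\delta$ to each $n$ with $2n<T$, and sum over these $n$. With probability at least $1-\delta$,

$$R_T(\hat f)\le C\big(T\rho_T+L^2T^{1-2s/d}+(B^2+K^2)\log T\,\log(T/\delta)\big).$$

Dividing by $T$ gives the risk bound. The last assertion follows from (10) when $T\ge(B/\sigma_0)^{d/s}$, and from $L^2T^{-2s/d}\le B^2$ otherwise. ∎
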